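# Counting Two-Level System Defects with a Sum Rule for Transient Dielectric Spectroscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level system (TLS) defects limit the coherence of superconducting circuits. They are hard to count in a bare material because microwave signals weight each defect by an unknown coupling. Broadband Cryogenic Transient Dielectric Spectroscopy (BCTDS) reveals resonances as V-shaped phase features, but these do not determine the number of defects. Here we derive a sum rule that does. The complex post-pulse field is averaged over exponentially distributed pulse durations and integrated over drive frequency and amplitude. Every linear background then cancels exactly, and every sufficiently driven, coherent defect contributes one unit, whatever its dipole moment, position, or spectral overlap with other defects. For independent defects we obtain a closed form at any drive strength and any relaxation rates. For interacting, collectively decaying ensembles we bound the error per defect independently of the ensemble size. For generic coherent systems we show that the rule survives interactions of any strength and, in reflection, arbitrary reciprocal cavity filtering. In the standard tunneling model, the mean field falls inversely with drive amplitude, with a coefficient that gives the density of states without a participation ratio or dipole moment.

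## I. Introduction

The low-temperature properties of glasses are largely set by atomic configurations that tunnel between two nearby minima [1,2]. In superconducting circuits, these TLS defects absorb microwave energy and cause decoherence [3]. A loss measurement gives a product of their density, their squared dipole moment, and the participation of the host material. It therefore cannot tell whether a processing step removed defects or only weakened their coupling.

Existing methods separate these factors with additional information. Junction devices resolve strongly coupled defects one at a time [4,5]. Two-tone and Landau–Zener measurements fit a resonator response to a model of the bath and its couplings [6–8]. Spin numbers can be fitted using a computed coupling distribution [9], and optical emitters can be counted from brightness variations among many nominally identical ensembles [10].

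Wang *et al.* introduced BCTDS to study materials before a device is made [11]. A sample in a broadband waveguide receives a square pulse, and the ring-down is recorded by homodyne detection. The Fourier transform of the phase shows V-shaped features, whose number was proposed as a measure of defect density. A later study counted 42 vertices in 0.5 GHz and reported 84 GHz⁻¹ for silicon [12]. Reference [11] notes that cavity-like modes overlap with the defect signal. It leaves absolute densities as a future goal, expected to require calibrated field participation and background subtraction.

In this work, we show that the same type of homodyne record gives the absolute number of defects with no participation calibration and no subtraction of linear backgrounds. The defects need not be spectrally resolved, and no distribution of couplings is assumed.

Several ingredients are known. Torrey solved the driven Bloch equations by Laplace transformation [13]. Free decay after steady-state preparation was treated in Refs. [14,15], and our Eq. (A3) is that result with shifted rates. The cancellation of linear signals is related to the theorem on coherent transients of Schenzle, Wong, and Brewer [16]. In magnetic resonance, reciprocity [17] allows a measured pulse length to correct for a common coupling strength [18]. Integrating over a coupling constant is also the idea behind spectral averaging [19]. To our knowledge, the resulting count, its extension to interacting and filtered ensembles, and the inverse-amplitude law are new.

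The work is theoretical. Results 1–4 are derived in the appendices under the stated model assumptions. The apparatus figures in Sec. III E are order-of-magnitude estimates.

## II. Operating Principle

We use the rotating-wave approximation with $\hbar=1$. In the frame of the drive, $N$ defects are described by

$$
H=\sum_j\delta_jn_j+\sum_{j\ne k}J_{jk}\sigma_j^+\sigma_k^-+\sum_{j<k}V_{jk}n_jn_k+Af(t')\sum_jg_j\sigma_j^x. \tag{1}
$$

Here $n_j=\sigma_j^+\sigma_j^-$, $\delta_j=\omega_j-\omega_d$, $J$ is Hermitian, and $V$ is real and symmetric. The envelope $f$ equals one for $0\le t'\le\tau$ and zero otherwise. The incident photon flux is $A^2$, and the Rabi frequency is $\Omega_j=2g_jA$. The unknown coupling $g_j>0$ contains the dipole moment, its orientation, and the local field. In transmission, propagation phases can be absorbed into $\sigma_j^\pm$.

Relaxation is described by local pure dephasing together with

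$$
\mathcal D[\rho]=\sum_{jk}\Gamma_{jk}\left(\sigma_k^-\rho\,\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_k^-,\rho\}\right), \tag{2}
$$

where $\Gamma$ is positive semidefinite. The longitudinal rate is $\gamma_{1j}=\Gamma_{jj}$, and the total transverse rate is $\gamma_{2j}\ge\gamma_{1j}/2$. This includes the rotating-wave form of the collective-decay model in Ref. [11]. Each shot starts in the ground state.

At a delay $t>0$ after the pulse, input-output theory [20] gives the complex field

$$
y=I+iQ=-i\sum_jg_j\langle\sigma_j^-\rangle+A\int_{[t,\,t+\tau]}e^{i\omega_dt'}h(dt'). \tag{3}
$$

Its phase is referred to the transmitted drive. The last term is an arbitrary linear background with causal impulse response $h$, such as cavity ringing or delayed reflections. We require only $\int e^{-t'/t}|h|(dt')<\infty$.

The phase of $y$ cannot determine $N$. For independent defects without background, replacing each defect by $k$ copies multiplies $y$ by $k$ and leaves the entire phase map unchanged. Moreover, a linear mode rings down as $e^{-(\gamma+i\delta)t}$, just as a defect does, and so also produces a V.

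We instead process $y$ linearly. First, we average over pulse durations whose mean equals the readout delay:

$$
\bar y(A,\omega_d)=\int_0^\infty\frac{d\tau}{t}\,e^{-\tau/t}\,y(A,\omega_d,\tau;t). \tag{4}
$$

Then, for a maximum amplitude $A_0$ and any $v>-t$, we define the counting function

$$
C(v)=\frac4\pi(t+v)^2e^{1+v/t}\int_0^{A_0}dA\int d\omega_d\,e^{i\omega_dv}\,\bar y. \tag{5}
$$

The frequency integral is taken with a taper $e^{-(\omega_d/\beta)^2}$ in the limit $\beta\to\infty$. The estimate of the defect number is

$$
\boxed{\ \hat N=C(0)=\frac{4e}{\pi}\,t^2\int_0^{A_0}dA\int d\omega_d\;\bar y(A,\omega_d)\ } \tag{6}
$$

where $e$ is Euler's number.

A defect emits in proportion to $g_j$, while its state depends on the product $g_jA$. The amplitude integral therefore removes the coupling through $g_j\,dA=d\Omega_j/2$. At fixed pulse duration and detuning, this integral does not converge as $A_0\to\infty$. The other two operations make it converge exponentially to a universal value. They also remove the background, because causality confines its Fourier transform in $\omega_d$ to $v\le-t$.

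## III. Analytical Results

### A. Sum Rule for Independent Defects

For each defect, define

$$
a_j=\frac1t+\gamma_{2j},\qquad b_j=\frac1t+\gamma_{1j},\qquad q_j=\sqrt{a_j^2+\frac{a_j}{b_j}(2g_jA_0)^2}, \tag{7}
$$

and let

$$
\eta_j=\frac{b_j}{a_j}e^{-2\gamma_{2j}t},\qquad W(x)=1-(1+x)e^{-x}. \tag{8}
$$

**Result 1.** *Let $J=V=0$ and let $\Gamma$ be diagonal. For arbitrary frequencies, couplings, rates, and linear background,*

$$
C(v)=\sum_{j=1}^N\eta_j\,W\big((q_j-a_j)(t+v)\big)\,e^{(i\omega_j-\gamma_{2j})v}. \tag{9}
$$

*In particular, $\hat N$ increases with $A_0$, never exceeds $N$, and satisfies*

$$
N-3t\sum_j\gamma_{2j}\ \le\ \lim_{A_0\to\infty}\hat N\ \le\ N. \tag{10}
$$

The derivation is in Appendix A. Thus $\hat N$ is a lower bound on the defect number at every drive strength, and its coherence bias vanishes as the delay is shortened.

Without damping, a defect with mean pulse area $\theta_j=2g_jA_0t$ contributes

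$$
w(\theta_j)=W\!\left(\sqrt{1+\theta_j^2}-1\right). \tag{11}
$$

This weight exceeds $0.96$ for $\theta_j\ge6$ and $0.99$ for $\theta_j\ge8$. It does not oscillate at larger areas, so defects whose couplings differ by orders of magnitude are counted equally.

The counting function also gives a spectrum. For $A_0\to\infty$ and $\gamma_{2j}>0$,

$$
\frac1\pi\,\mathrm{Re}\int_0^\infty C(v)e^{-i\omega v}dv=\sum_j\eta_j\frac{\gamma_{2j}/\pi}{(\omega-\omega_j)^2+\gamma_{2j}^2}. \tag{12}
$$

Each defect appears as a line of area $\eta_j$. Overlapping lines add, and linear modes are absent.

The factor $e^{v/t}$ in Eq. (5) amplifies noise, so a resolution of order $1/t$ is more practical. Take a window $\chi(\omega)=\int\tilde\chi(v)e^{i\omega v}dv$ with $\tilde\chi$ smooth and supported in $|v|\le t/2$. Equation (9) then gives $\int\tilde\chi\,C\,dv\to\sum_j\eta_j\chi(\omega_j+i\gamma_{2j})$. The corresponding weight on $\omega_d$ decays faster than any power, so the count in a band can be approximated by a finite sweep.

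### B. Interacting Ensembles with Collective Decay

We now allow all terms in Eqs. (1) and (2). Their strength per defect is measured by

$$
\kappa=\max_j\Big[\gamma_{2j}+\sum_{k\ne j}\big(|J_{jk}|+\tfrac12|\Gamma_{jk}|+|V_{jk}|\big)\Big]. \tag{13}
$$

**Result 2.** *Let $\Theta=\max_j\theta_j$. If $\kappa t\le1/10$, then*

$$
\frac1N\Big|\hat N-\sum_jw(\theta_j)\Big|\le\kappa t\,\Theta^2\,(18+2\,\mathrm{arcsinh}\,\Theta). \tag{14}
$$

Appendix B derives this bound from the many-body master equation, without factorizing correlations or averaging over disorder. At fixed $\kappa$, the right side is independent of $N$ and of all transition frequencies.

Taking $t\to0$ at fixed $A_0t$, and then $A_0t\to\infty$, gives $\hat N\to N$ for every ensemble in the model. At a fixed ratio of largest to smallest coupling, a relative error $\epsilon_0$ is reached with Rabi frequencies of order $\kappa/\epsilon_0$, up to logarithms of $1/\epsilon_0$. No assumption is needed about the localization crossover discussed in Ref. [11].

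### C. Strong Interactions and Cavity Filtering

Cavity-like modes can reshape both the drive and the emission [11]. To include this, we replace $g_j$ by causal impulse responses $h_j^{\rm in}$ and $h_j^{\rm out}$. The first connects the input port to defect $j$, and the second connects that defect to the detector. They may be any finite complex measures, with transfer functions $G_j^{\rm in/out}(\omega)=\int e^{i\omega t'}h_j^{\rm in/out}(dt')$. In this subsection we neglect defect dissipation and any rescattering not already contained in $J$.

Let $|0\rangle$ be the state with no excitations. Let $|\alpha\rangle$ be the $N$ one-excitation eigenstates of the undriven laboratory-frame Hamiltonian, with energies $E_\alpha$. Define

$$
G_\alpha^{\rm in}=\sum_j\langle\alpha|\sigma_j^+|0\rangle G_j^{\rm in}(E_\alpha),\qquad G_\alpha^{\rm out}=\sum_j\langle0|\sigma_j^-|\alpha\rangle G_j^{\rm out}(E_\alpha). \tag{15}
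$$

**Result 3.** *Suppose that the $E_\alpha$ are distinct, no $2E_\alpha$ is a two-excitation energy, and every $G_\alpha^{\rm in}\ne0$. Set $A_0=\Lambda/t$. For interactions of any strength and each fixed $v$ and $\Lambda$,*

$$
\lim_{t\to\infty}C(v)=\sum_{\alpha=1}^N\zeta_\alpha\,w\big(2\Lambda|G_\alpha^{\rm in}|\big)\,e^{iE_\alpha v},\qquad\zeta_\alpha=\frac{G_\alpha^{\rm out}G_\alpha^{\rm in}}{|G_\alpha^{\rm in}|^2}. \tag{16}
$$

Appendix C gives the proof. For fixed interactions, the two spectral conditions exclude only a measure-zero set of bare frequencies.

In unfiltered transmission, $G_\alpha^{\rm out}=(G_\alpha^{\rm in})^*$ and $\zeta_\alpha=1$. Interactions move the lines and redistribute their dipole moments, but the count still tends to $N$ as $\Lambda\to\infty$.

In reflection from a reciprocal environment, $h_j^{\rm out}=h_j^{\rm in}$ up to a reference phase. For real $J$ the eigenvectors can be chosen real, so $|\zeta_\alpha|=1$. The moduli of the line weights then sum to $N$, regardless of resonant enhancement or loss between the port and the sample. Unresolved lines can be added when their phases agree. This holds for a sample in a common standing-wave profile, $h_j^{\rm in}=g_jh^{\rm in}$ with real $g_j$, because $\zeta$ then depends only on frequency.

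For independent defects or clusters, the signal is additive and Result 3 applies to each separately. The delay then need not resolve the frequency spacing between them.

### D. Density of States of an Amorphous Film

The standard tunneling model assigns a density $\bar P\,d\varepsilon\,d\Delta/\Delta$ to the asymmetry $\varepsilon\ge0$ and tunneling energy $\Delta$ [1,2]. With $r=\Delta/\sqrt{\varepsilon^2+\Delta^2}$, the mean number of defects in a volume $\mathcal V$ is

$$
dN=\rho_0\,\frac{d\omega\,dr}{r\sqrt{1-r^2}},\qquad\rho_0=\hbar\bar P\mathcal V, \tag{17}
$$

where we have restored $\hbar$. The total diverges logarithmically at small $r$, so the material parameter of interest is $\rho_0$. Junction experiments obtain it from the logarithmic growth of the number of resolved splittings [4]. Here the analogous quantity is $d\hat N/d\ln A_0$, which requires only one amplitude.

The coupling is $g=rg_0$. We allow any bounded distribution of $g_0>0$ that is independent of $\omega$ and $r$. The rates may vary between defects and depend on $r$. We assume that they are bounded, independent of $\omega$, and have limits as $r\to0$.

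**Result 4.** *For independent defects distributed according to Eq. (17), the mean defect field satisfies*

$$
\lim_{A\to\infty}\frac{4e}{\pi}t^2A\,\mathbb E[\bar y]=\rho_0\langle\eta\rangle_{r\to0}. \tag{18}
$$

*For isotropic dipoles without damping, at every finite amplitude,*

$$
1-10\langle\theta_0^{-2}\rangle\le\frac{4e\,t^2A\,\mathbb E[\bar y]}{\pi\rho_0}\le1. \tag{19}
$$

*Here $\theta_0$ is the value of $2gAt$ for a symmetric defect aligned with its local field, and the brackets average over positions, dipole moments, and rates.*

Appendix D contains the derivation. The dipole moments and field profile determine where the $1/A$ law begins, but they do not enter its coefficient.

To remove the background, one averages over $\omega_d$ with a smooth weight of unit integral whose Fourier transform is supported in $|v|\le t/2$. This leaves the mean defect field unchanged. A plateau in $t^2A\bar y$ then tests the $d\Delta/\Delta$ distribution, and its height measures $\bar P\mathcal V$.

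### E. Calibration and Drive Requirements

Equation (6) needs $A$ and $y$ in photon-flux units. A through-line measurement fixes their ratio and relative phase, leaving one absolute power calibration.

No analysis of the mean field can avoid that calibration. Replacing every independent defect by $k$ copies with coupling $g_j/\sqrt k$ gives exactly

$$
y_k(A)=\sqrt k\;y(A/\sqrt k), \tag{20}
$$

including the linear background. This is indistinguishable from extra input attenuation followed by equal output gain.

The protocol also needs a stronger drive than that of Ref. [11]. At 4 GHz, a power of $-35$ dBm produces about $0.6$ V/m in an ideal WR-229 guide. A dipole of one electron-ångström then has $\Omega\approx9\times10^4\ \mathrm{s^{-1}}$ and $g^2\approx2\times10^{-8}\ \mathrm{s^{-1}}$. At $t=200$ ns this gives $\theta\approx0.02$, so we do not expect the published records to yield a count. Reaching $\theta=8$ requires about $+18$ dBm, or roughly 12 nJ per pulse.

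With $n_0$ noise photons and a gate of length $t/2$, the quadrature noise per shot is about $\sqrt{n_0/t}$. For $n_0=20$, Eq. (18) converts this to about $10^{12}$ defects per GHz. Assuming $10^3$ defects per GHz per $\mu\mathrm m^3$, a 10% statistical error takes a few hundred shots for the resist samples of Ref. [11] and of order $10^8$ shots for its oxide samples. These figures include amplifier noise only.

## IV. Conclusions and Outlook

We have derived a sum rule that converts the BCTDS record into an absolute defect number and spectral density. Unlike a count of phase vertices, it is additive for overlapping defects and assigns zero weight to linear modes. Unlike a loss measurement, it needs no dipole moment or participation ratio.

The results have definite limits. Result 2 is a worst-case bound with conservative constants. Result 3 is a limit for coherent systems, and we have not bounded the combined effect of strong filtering and dissipation at finite delay. Spectral diffusion is covered only when it acts as a static shift or as Markovian dephasing. Defects on the waveguide walls are counted along with those in the sample, and nonlinear backgrounds do not cancel.

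An implementation therefore needs a stable background, full relaxation between shots, and a receiver that stays linear during the ring-down. Gating the receiver and shielding the sample slot would help meet these conditions. The most direct first test is the plateau of Eq. (18) in a thick resist film. Its height should scale with film volume and remain unchanged when the film is moved to a region of different field strength.

## Data Availability Statement

No experimental or numerical data were generated.

## Appendix A: Derivation of the Sum Rule

*Linear background.* Averaging the last term of Eq. (3) over $\tau$ gives

$$
\bar y_{\rm lin}=A\int_{[t,\infty)}e^{-(t'-t)/t}e^{i\omega_dt'}h(dt'). \tag{A1}
$$

The tapered frequency integral in Eq. (5) replaces $e^{i\omega_d(t'+v)}$ by $\sqrt\pi\,\beta\,e^{-\beta^2(t'+v)^2/4}$. Since $t'+v\ge t+v>0$, this tends to zero uniformly in $t'$. Every such linear response thus contributes zero to $C(v)$.

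*Single defect.* We drop the index and write $m=\langle\sigma^-\rangle$ and $p=\langle n\rangle$. During the pulse,

$$
\dot m=-(\gamma_2+i\delta)m-i\Omega(\tfrac12-p),\qquad\dot p=-\gamma_1p-\Omega\,\mathrm{Im}\,m.
$$

Both variables vanish initially. Integration by parts shows that the average in Eq. (4) replaces each time derivative by multiplication by $1/t$. Hence $(a+i\delta)\bar m=-i\Omega(\frac12-\bar p)$ and $b\bar p=-\Omega\,\mathrm{Im}\,\bar m$, with solution

$$
\bar m=-\frac{i\Omega}{2}\frac{a-i\delta}{\delta^2+q^2},\qquad q^2=a^2+\frac ab\Omega^2. \tag{A2}
$$

Free decay multiplies this by $e^{-(\gamma_2+i\delta)t}$.

Put $u=t+v>0$. The identity $\int e^{-i\delta u}(\delta^2+q^2)^{-1}d\delta=\pi e^{-qu}/q$ and its derivative in $u$ give

$$
\int d\omega_d\,e^{i\omega_dv}\bar y=\frac\pi2\,g\Omega\Big(1-\frac aq\Big)e^{-qu-\gamma_2t+i\omega v}. \tag{A3}
$$

The taper convolves the transform with a narrowing Gaussian. The transform is bounded and is continuous at $u>0$, so the limit exists and equals Eq. (A3).

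Now $g\,dA=d\Omega/2$ and $\Omega\,d\Omega=(b/a)q\,dq$. The amplitude integral of Eq. (A3) is therefore

$$
\frac{\pi b}{4a}e^{-\gamma_2t+i\omega v}\int_a^{q_j}(q-a)e^{-qu}dq=\frac{\pi b}{4a}\,\frac{W((q_j-a)u)}{u^2}\,e^{-au-\gamma_2t+i\omega v}. \tag{A4}
$$

Using $au=1+v/t+\gamma_2(t+v)$ and summing over defects proves Eq. (9).

The function $W$ increases from zero to one, since $W'(x)=xe^{-x}$. With $z=\gamma_2t$, the condition $0\le\gamma_1\le2\gamma_2$ gives

$$
1-3z\le\frac{e^{-2z}}{1+z}\le\eta\le\frac{1+2z}{1+z}e^{-2z}\le1.
$$

This proves the remaining statements of Result 1.

## Appendix B: Error Bound for the Interacting Open System

Write $\epsilon=\kappa t\le1/10$ and $K_{jk}=J_{jk}-i\Gamma_{jk}/2$. Sums over $k$ exclude $k=j$. During the pulse, the exact equations are

$$
\dot m_j=-i\delta_jm_j-i\Omega_j(\tfrac12-p_j)+r_j,\qquad\dot p_j=-\Omega_j\,\mathrm{Im}\,m_j+\ell_j, \tag{B1}
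$$

where

$$
\begin{aligned}
r_j&=-\gamma_{2j}m_j-i\sum_kK_{jk}\langle(1-2n_j)\sigma_k^-\rangle-i\sum_kV_{jk}\langle n_k\sigma_j^-\rangle,\\
\ell_j&=-\gamma_{1j}p_j+2\,\mathrm{Im}\sum_kK_{jk}\langle\sigma_j^+\sigma_k^-\rangle.
\end{aligned}
$$

*Bounds valid in any state.* Let $z_j=\sqrt{p_j}$ and $X=\sum_jp_j$. Define a symmetric matrix by $M_{jj}=\gamma_{2j}+\sum_k|V_{jk}|$ and $M_{jk}=|J_{jk}|+|\Gamma_{jk}|/2$. Its row sums, and hence its operator norm, are at most $\kappa$. The Cauchy–Schwarz inequality gives

$$
|r_j|\le(Mz)_j,\qquad|\ell_j|\le2z_j(Mz)_j. \tag{B2}
$$

Split $r=-Bm+R$, with $(Bm)_j=\gamma_{2j}m_j+i\sum_kK_{jk}m_k$. The remainder contains only the correlators $\langle n_j\sigma_k^-\rangle$, which are bounded by $z_jz_k$. Consequently,

$$
\|B\|_{1\to1}\le\kappa,\qquad\|R\|_1\le2\kappa X. \tag{B3}
$$

*Populations at the end of the pulse.* We now take expectations in the state averaged over $\tau$. As before, the derivatives in Eq. (B1) become factors $1/t$. Set

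$$
D_j^2=t^{-2}+\delta_j^2,\qquad p_j^0=\frac{\Omega_j^2}{2(D_j^2+\Omega_j^2)},\qquad P=\sum_jp_j^0.
$$

Eliminating $m_j$ gives

$$
p_j-p_j^0=\frac{tD_j^2}{D_j^2+\Omega_j^2}\left[\ell_j-\Omega_j\,\mathrm{Im}\frac{r_j}{t^{-1}+i\delta_j}\right].
$$

Both $|p_j-p_j^0|$ and $(\Omega_j/D_j)|p_j-p_j^0|$ are therefore at most $c_j=t\big(|\ell_j|+\sqrt{2p_j^0}\,|r_j|\big)$. By Eq. (B2),

$$
\sum_jc_j\le\epsilon\big(2X+\sqrt{2PX}\big).
$$

Since $X\le P+\sum_jc_j$ and $\sqrt{2PX}\le P+X/2$, we obtain

$$
X\le\frac{1+\epsilon}{1-5\epsilon/2}P\le\frac32P,\qquad\sum_jc_j\le4.74\,\epsilon P. \tag{B4}
$$

*Nonlinear coherence.* Let $m^{\rm lin}$ solve $\dot m^{\rm lin}=-(i\delta+B)m^{\rm lin}-if\Omega/2$ from zero initial data, with $\delta=\mathrm{diag}(\delta_j)$. Its impulse response grows at most as $e^{\kappa t'}$. Since $\kappa t<1$, Appendix A shows that it does not contribute to $\hat N$.

At the end of the pulse, the averaged difference $\mu=m-m^{\rm lin}$ obeys

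$$
(t^{-1}+i\delta_j)\mu_j=i\Omega_jp_j-(B\mu)_j+R_j.
$$

For undamped independent defects, the solution is $\mu_j^0=i\Omega_jp_j^0/(t^{-1}+i\delta_j)$. Equations (B3) and (B4) give

$$
\|\mu-\mu^0\|_1\le7.74\,\epsilon P+\epsilon\|\mu^0\|_1+\epsilon\|\mu-\mu^0\|_1,
$$

and hence $\|\mu-\mu^0\|_1\le\epsilon\,(8.6P+1.112\|\mu^0\|_1)$.

After the pulse, $\dot\mu=-(i\delta+B)\mu+R$. The total population $X$ cannot increase, because the Hamiltonian conserves it and $\Gamma\ge0$. Duhamel's formula therefore bounds the difference at readout by

$$
e^\epsilon\|\mu-\mu^0\|_1+(e^\epsilon-1)\|\mu^0\|_1+3\epsilon e^\epsilon P\le\epsilon\,(13P+2.3\|\mu^0\|_1). \tag{B5}
$$

*Integration.* Put $\Omega_*=2g_{\max}A$. Direct integration yields

$$
\int P\,d\omega_d=\sum_j\frac{\pi\Omega_j^2}{2\sqrt{t^{-2}+\Omega_j^2}}\le\frac\pi2N\Omega_*,
$$

$$
\int\|\mu^0\|_1\,d\omega_d=\sum_j\frac{\Omega_j^2\,\mathrm{arcsinh}(\Omega_jt)}{\sqrt{t^{-2}+\Omega_j^2}}\le N\Omega_*\,\mathrm{arcsinh}\,\Theta.
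$$

The error in the nonlinear field is at most $g_{\max}$ times Eq. (B5). Since $\int_0^{A_0}g_{\max}\Omega_*\,dA=\Theta^2/(4t^2)$, the error in $\hat N$ is at most

$$
\frac e\pi N\epsilon\,\Theta^2\Big(\frac{13\pi}{2}+2.3\,\mathrm{arcsinh}\,\Theta\Big).
$$

The undamped independent ensemble gives $\sum_jw(\theta_j)$ by Result 1. This proves Eq. (14).

## Appendix C: Long-Delay Limit with Arbitrary Interactions and Filters

Let $H_0$ be the undriven laboratory-frame Hamiltonian. The filtered drive is $Ae^{-i\omega_dt'}\sum_jF_j(t')\sigma_j^++\mathrm{h.c.}$, where

$$
F_j(t')=\int f(t'-t'')e^{i\omega_dt''}h_j^{\rm in}(dt'').
$$

The magnitude and total variation of $F_j$ are bounded uniformly in $\omega_d$ and $\tau$. At time $T=\tau+t$, the demodulated defect field is

$$
y=-ie^{i\omega_dT}\sum_j\int\langle\sigma_j^-\rangle_{\rm lab}(T-t')\,h_j^{\rm out}(dt'). \tag{C1}
$$

Its term linear in $A$ has a bounded causal impulse response and cancels by Appendix A. Call the remainder $y^{\rm nl}$. With $A=\lambda/t$ and $\tau=zt$,

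$$
C(v)=\frac4\pi\Big(1+\frac vt\Big)^2e^{1+v/t}\int_0^\Lambda d\lambda\int_0^\infty e^{-z}dz\int t\,d\omega_d\,e^{i\omega_dv}y^{\rm nl}. \tag{C2}
$$

*Frequencies away from the one-excitation lines.* Below, $K$ denotes a polynomial in $z$ that may change between lines. It depends on the system and on $\Lambda$, but not on $t$ or $\omega_d$. Define

$$
d_\nu=\frac1{1+t|\omega_d-\nu|},\qquad d=\sum_\alpha d_{E_\alpha},\qquad d_*=\sum_\nu d_\nu,
$$

where the last sum runs over all differences of eigenvalues of $H_0$.

Let $\|\varphi\|_{BV}$ be the supremum of $|\varphi|$ plus its total variation on $[0,T]$. Combining the direct estimate with integration by parts gives, for $t'\le T$,

$$
A\left|\int_0^{t'}e^{i(\nu-\omega_d)t''}F_j(t'')\varphi(t'')\,dt''\right|\le Kd_\nu\|\varphi\|_{BV}. \tag{C3}
$$

The complex-conjugate estimate also holds.

In the interaction picture, write $i\dot\psi=U\psi$, with $\|U\|\le K/t$. The first-order state $\psi_1=-i\int_0^{t'}U|0\rangle\,dt''$ has norm at most $Kd$ by Eq. (C3). The remainder $\varphi=\psi-|0\rangle-\psi_1$ satisfies

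$$
i\dot\varphi=U\varphi+U\psi_1.
$$

Unitarity gives $\|\varphi\|\le Kd$, and the same equation then gives $\|\varphi\|_{BV}\le Kd$.

Let $\Pi_1$ project onto one excitation. Since $\Pi_1U\psi_1=0$, we have $\Pi_1\varphi=-i\int\Pi_1U\varphi\,dt''$. A second use of Eq. (C3) gives $\|\Pi_1\varphi\|\le Kdd_*$. Because $\sigma_j^-|0\rangle=0$, the nonlinear part of the coherence is

$$
\langle0|\sigma_j^-|\Pi_1\varphi\rangle+\langle\psi_1+\varphi|\sigma_j^-|\psi_1+\varphi\rangle,
$$

with $\sigma_j^-$ in the interaction picture. It follows that

$$
|y^{\rm nl}|\le Kdd_*. \tag{C4}
$$

Now $\int t\,d_\nu^2\,d\omega_d=2$, and the part with $t|\omega_d-\nu|>L$ equals $2/(1+L)$. By the Cauchy–Schwarz inequality, frequencies outside all windows $t|\omega_d-E_\alpha|\le L$ contribute $O(L^{-1/2})$ to Eq. (C2), uniformly for large $t$. This estimate includes the multiphoton resonances outside those windows.

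*Frequencies near a line.* The windows are disjoint for large $t$. Set $\omega_d=E_\alpha-\xi/t$ and use the rescaled time $s=t'/t$. By dominated convergence, $F_j(ts)$ tends to $G_j^{\rm in}(E_\alpha)$ for $0<s<z$ and to zero for $s>z$.

The rescaled generator $tU(ts)$ is uniformly bounded. Its matrix element for raising a state of energy $E'$ to one of energy $E$ contains the factor $e^{i(E-E'-E_\alpha)ts}e^{i\xi s}$. By the Riemann–Lebesgue lemma, the generator converges weakly to its part with $E-E'=E_\alpha$.

Each term of the Dyson series then converges, and the series has a common exponential majorant. The propagators therefore converge. The convergence is uniform on $0\le s\le1+z$ because they share a Lipschitz bound.

Under the two spectral assumptions, the limiting generator leaves the span of $|0\rangle$ and $|\alpha\rangle$ invariant. On this span it describes one undamped defect with detuning $\xi$ and drive matrix element $\lambda G_\alpha^{\rm in}$. Its coherence equals $G_\alpha^{\rm in}/|G_\alpha^{\rm in}|$ times that for the real coupling $|G_\alpha^{\rm in}|$.

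Dominated convergence in Eq. (C1) supplies the output factor $G_\alpha^{\rm out}$. The same argument applies to the linear term. Thus $y^{\rm nl}$ tends to $\zeta_\alpha$ times the nonlinear field of an unfiltered defect with $g=|G_\alpha^{\rm in}|$.

Equation (C4) permits taking this limit inside each window of Eq. (C2). Letting $L\to\infty$ and applying Result 1 proves Eq. (16).

*The spectral assumptions are generic.* Their failure means that a discriminant or a resultant vanishes. At fixed $J$ and $V$, both are polynomials in the $\omega_j$. Neither vanishes for $\omega_j=3^j\omega_0$ with $\omega_0$ sufficiently large, since $2\cdot3^i\ne3^j+3^k$ for $j\ne k$. Their zero sets therefore have measure zero.

## Appendix D: Average over the Standard Tunneling Model

For a flat frequency distribution, integrating over $\omega$ at fixed $\omega_d$ gives Eq. (A3) with $v=0$. The tapered integrals are bounded by a constant times $g\Omega\propto r^2$, so the taper can be removed under the $r$ integral. With $\Omega_0=2g_0A$ and $\Omega=r\Omega_0$, we find

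$$
A\,\mathbb E[\bar y]=\frac{\pi\rho_0}{4}\left\langle\int_0^{\Omega_0}\frac{\Omega\,(1-a/q)\,e^{-(q+\gamma_2)t}}{\sqrt{1-\Omega^2/\Omega_0^2}}\,d\Omega\right\rangle. \tag{D1}
$$

Since $a/b\ge1/2$, the numerator is at most $\Omega e^{-\Omega t/\sqrt2}$. The range $\Omega>\Omega_0/2$ therefore contributes at most $(\pi/3)\Omega_0^2e^{-\Omega_0t/(2\sqrt2)}$ to the integral. This is bounded and vanishes as $\Omega_0\to\infty$.

On the remaining range, the inverse square root is at most $2/\sqrt3$, so dominated convergence applies. At fixed $\Omega$, the limit $A\to\infty$ sends $r$ to zero. By the substitution used in Eq. (A4), the limiting integral is $\eta/(et^2)$, with the rates evaluated at $r\to0$. These bounds are uniform in $g_0$, so the limit also passes through the outer average. This proves Eq. (18).

For isotropic dipoles, the coupling relative to its aligned, symmetric value is $z=r|\cos\vartheta|$. Its density is

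$$
\int_z^1\frac{dr}{r^2\sqrt{1-r^2}}=\frac{\sqrt{1-z^2}}{z}.
$$

Without damping, substitute $x=\sqrt{1+z^2\theta_0^2}-1$. The same calculation gives

$$
\frac{4e\,t^2A\,\mathbb E[\bar y]}{\pi\rho_0}=\left\langle\int_0^\infty xe^{-x}\sqrt{\Big(1-\frac{x^2+2x}{\theta_0^2}\Big)_+}\;dx\right\rangle. \tag{D2}
$$

Finally, $1-c\le\sqrt{(1-c)_+}\le1$ for $c\ge0$, and $\int_0^\infty xe^{-x}(x^2+2x)\,dx=10$. This proves Eq. (19).
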